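\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Slope equality of hypersurface fibrations of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 2$, we prove a slope equality with non-negative Horikawa indices for stable families whose general fiber is a smooth hypersurface of sufficiently large degree in $\PP^n$. It follows that Lefschetz pencils have the least slope among these families. This least slope tends to $(n+1)!$ with the degree.
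\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\mathbb{C}$. Let $n\ge2$ and $d\ge n+2$. Let $f\colon X\to B$ be a morphism from a normal projective $n$-fold onto a smooth projective curve, whose general fiber is a smooth hypersurface of degree $d$ in $\PP^n$. We call $f$ a \emph{stable hypersurface fibration of type $(n,d)$} if $K_f=K_X-f^*K_B$ is $\mathbb{Q}$-Cartier and $f$-nef, and $(X,F_b)$ is log canonical for every fiber $F_b$. The special fibers need not be hypersurfaces. Every family of smooth hypersurfaces over a curve has such a model after a finite base change. Put $\chi_f=\deg f_*\OO(K_f)$ and
$$
\lambda_{n,d}=\frac{(n+1)(d-1)(d-n-1)^{n-1}}{\binom{d-1}{n}}.
$$
Let $\mathcal{A}_{n,d}$ be the set of isomorphism classes of fiber germs of these fibrations. We prove the following.

\begin{thm}\label{main}
For every $n\ge2$ there is an integer $d_0(n)$ with the following property. For $d\ge d_0(n)$ there is a function $\Ind\colon\mathcal{A}_{n,d}\to\mathbb{Q}_{\ge0}$, vanishing on general fibers, such that every stable hypersurface fibration of type $(n,d)$ satisfies
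\begin{equation}\label{slopeeq}
K_f^n=\lambda_{n,d}\,\chi_f+\sum_{b\in B}\Ind(F_b).
\end{equation}
\end{thm}

\begin{cor}\label{maincor}
For $d\ge d_0(n)$, every stable hypersurface fibration of type $(n,d)$ satisfies $K_f^n\ge\lambda_{n,d}\chi_f$. Equality holds for Lefschetz pencils.
\end{cor}

We have $\lambda_{2,d}=6(d-3)/(d-2)$, and for $n=2$ the formula \eqref{slopeeq} is the slope equality of plane curve fibrations of Enokizono \cite{E1}. The case of quartics goes back to Reid \cite{Re}, and certain fibrations in complete intersection curves are treated in \cite{E2}. In higher dimension, Barja and Stoppino \cite{BS2} proposed the slope $nK_F^{n-1}/p_g(F)$ suggested by the method of Cornalba and Harris \cite{CH}, where $F$ is the general fiber. They obtained it for $d=n+2$ in \cite{BS1}, and studied divisors in $\PP^n$-bundles in \cite{BS3}. Bounds for general stable families are given in \cite{CTV}. For hypersurfaces, the slope of Barja and Stoppino is smaller than $\lambda_{n,d}$. It tends to $n\cdot n!$ as $d\to\infty$, whereas $\lambda_{n,d}$ tends to $(n+1)!$.

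The statement in \cite{E1} allows every $d\ge4$ and non-stable fibers. We do not reach this generality in higher dimension, and we do not compute $d_0(n)$. On the other hand, our proof does not use the slope inequality of \cite{E1}, even for $n=2$. Indeed, the inequality $M^2\ge\frac{d-1}{d-3}N^3$ of \cite[Lemma 3.2]{E1} fails for $d\ge5$. It is an equality for a smooth surface in $\PP^2\times\PP^1$, and one ordinary triple point lowers $M^2$ by $3$ and $N^3$ by $1$.

The proof is organized as follows. In \S1 we define $\Ind$. In \S2 we reduce its non-negativity to a global inequality, following the strategy of \cite{E1}, but using many copies of the given germ. We then assume that this inequality fails for arbitrarily large $d$. In \S3 we prove the basic estimate, by reducing modulo $p$ and expanding $p$-th powers of adjoint forms along a complete intersection curve. The use of Frobenius is suggested by the Hilbert--Kunz proof of Lech's inequality, and we also use concave transforms as in \cite{BC,WN}. In \S4 we deduce that a counterexample carries a movable curve class meeting the discrepancy divisor very little. In \S5 we show that this is incompatible with the equation of the hypersurface.

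\section{Localizations}

From now on we write
$$
r=n+1,\qquad e=d-r,\qquad g=\binom{d-1}{n},\qquad \lambda=\lambda_{n,d},
$$
and $S_\beta$ denotes the space of forms of degree $\beta$ in $x_0,\dots,x_n$.

Let $f\colon X\to B$ be a stable hypersurface fibration. Then $X$ has canonical singularities, and stability, $K_f$ and $f_*\OO(K_f)$ are compatible with finite base change \cite[Chapter 2]{Ko}. The hyperplane bundle of the geometric generic fiber is unique. For $n=2$ this is the uniqueness of the $\mathfrak g^2_d$, and for $n\ge3$ the Picard group is torsion free. By Tsen's theorem, the generic fiber is therefore a hypersurface $\{\Phi=0\}$ over $\mathbb{C}(B)$.

Let $X'$ be its closure in a $\PP^n$-bundle $P\to B$. Write $K_{P/B}=-rH$ and $X'\equiv dH+kF$, where $F$ is the class of a fiber. Since $H^r=0$, we have
\begin{equation}\label{relhyp}
K_{X'/B}^n=r(d-1)e^{n-1}k=\lambda gk=\lambda\chi_{X'/B}.
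\end{equation}
Let $u_b$ be the colength at $b$ of $f_*\OO(K_f)$ in the direct image of $\omega_{X'/B}$. On a common resolution of $X$ and $X'$, write $K_{X'/B}-K_f=\sum_bZ_b$ with $Z_b$ supported over $b$. We put
$$
v_b=Z_b\cdot\sum_{i=0}^{n-1}K_{X'/B}^{\,i}K_f^{\,n-1-i},\qquad \Ind(F_b)=\lambda u_b-v_b.
$$
Then \eqref{slopeeq} follows from \eqref{relhyp}. The number $\Ind(F_b)$ is local at $b$, and it vanishes where $X=X'$. In particular it vanishes on every fiber of a Lefschetz pencil. It is independent of $P$, because we can change $P$ over the single point $b$ and apply \eqref{slopeeq} again. Thus Theorem~\ref{main} and Corollary~\ref{maincor} will follow once we show $\Ind\ge0$.

\section{Algebraization of fibers}

Let $B$ be a smooth projective curve and $P=\PP^n\times B$. A \emph{model} is a smooth projective variety $\pi\colon W\to B$ with reduced normal crossing fibers, together with a morphism $W\to P$ which is an isomorphism over the generic point of $B$. Let $H$ be the pull-back of $\{x_0=0\}$, and write
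$$
K=K_{W/B}=-rH+A.
$$
The divisor $A$ is effective and vertical. A \emph{class of degree $\beta$} is a $\mathbb{Q}$-divisor $\beta H+Z$ with $Z$ vertical. We regard its sections as forms of degree $\beta$. The coefficient of a fiber component $T$ in $Z$ is denoted by $Z_T$.

A \emph{lattice of degree $\beta$} is a vector bundle $E$ on $B$ with generic fiber $S_\beta\otimes\mathbb{C}(B)$. On a model resolving its base ideal, it generates a $\pi$-free class $[E]$. By semistable reduction \cite[Theorem 7.17]{KM}, any finite number of such classes live on one model after a finite base change. We make these base changes without further mention. We identify classes with their pull-backs and divide all degrees by the degree of the base change. In this process $K$ and $A$ increase only by exceptional divisors.

\begin{thm}\label{global}
For every $n\ge 2$ there is $d_0(n)$ such that the following holds for $d\ge d_0(n)$. Let $E$ be an ample and globally generated lattice of degree $e$, and let $N=[E]$. Let $Q$ be the class of a lattice of degree $d$. If $K+Q-N$ is linearly equivalent to an effective vertical divisor, then $N^nQ\ge0$.
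\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{global}]
Fix a germ $F_b$ with local parameter $t$, and take $\Phi$ primitive at $b$. After a base change there is a model on which the strict transform $\widetilde X$ of $X'$ is smooth. Since $X$ has canonical singularities and $R^1\pi_*\omega_W=0$, the residue map identifies $f_*\OO(K_f)_b$ with
$$
E_b=\pi_*\OO(K+\widetilde X)_b\subset S_e\otimes\OO_{B,b}.
$$
This submodule has colength $u_b$. Let $I$ be its base ideal. Choose $l$ such that $t^lS_e\subset E_b$ and $l\ge\ord_T\Phi$ for all components $T$ over $b$, and put $\mathfrak b=(\Phi,t^l)$. The classes $N=eH-\dv I$ and $Q=dH-\dv\mathfrak b$ satisfy $N\le K+Q$.

Let $v'$ be the local intersection number $(eH)^n\cdot dH-N^nQ$. By the choice of $l$, we may replace $Q$ by $\widetilde X$ in this expression. On $\widetilde X$ the divisor $K_f-N$ is effective and vertical, and both $K_f$ and $N$ are relatively nef. Hence $v'\ge v_b$.

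The module $E_b$ and the ideals $I$, $\mathfrak b$ are determined modulo $t^l$. We place copies of them over $m$ distinct points of $\PP^1$, translating the copies by general elements $g_1,\dots,g_m\in GL_r(\mathbb{C})$. This gives a lattice $E_m=\bigoplus_{i=1}^g\OO(a_i)\subset S_e\otimes\OO_{\PP^1}$ with $a_1\ge\dots\ge a_g$ and $\sum a_i=-mu_b$.

We claim that $a_i-a_{i+1}\le l$ for all $i$. Otherwise, let $E'$ be the sum of the summands above a larger gap. Replacing one $g_j$ by another general element gives a lattice of the same splitting type which contains $E_m(-l)$. Because of the gap, the generic fiber of $E'$ does not change. So it is independent of the general tuple $(g_j)$, and hence invariant under $GL_r$. This contradicts the irreducibility of $S_e$.

Therefore $E_m(k)$ is ample and globally generated for some $k\le mu_b/g+gl+1$. Apply Theorem~\ref{global} to this lattice and to the class $Q$ defined by $dH+kF$ and the copies of $\mathfrak b$. We obtain
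$$
0\le N^nQ=\lambda gk-mv'\le m\,\Ind(F_b)+\lambda g(gl+1).
$$
Letting $m\to\infty$ gives $\Ind(F_b)\ge0$.
\end{proof}

The rest of the paper proves Theorem~\ref{global}. For a divisor $Z$ put
$$
\br{Z}=Z\cdot N^n/e^n.
$$
Among all finite base changes $B'\to B$ and all homogeneous coordinates over $\mathbb{C}(B')$, choose a system for which $\br H$ is within $\br N/e$ of its infimum. Replacing $Q$ by a linearly equivalent class, we may assume $N\le K+Q$. Multiply all degrees by one positive constant so that
$$
\br N+\br H+\br A=1.
$$
From now on $F$ is the multiple of a fiber with $\br F=1$, and $\mu$ is the slope of a vector bundle on $B$ in these units. Constants in $O(\cdot)$ depend only on $n$, unless we say otherwise.

\begin{lem}\label{hodge}
Let $L_1,\dots,L_j$ be nef classes of positive degrees $\beta_1,\dots,\beta_j$, where $1\le j\le r$. Then
$$
\frac{L_1\cdots L_jN^{r-j}}{\beta_1\cdots\beta_j\,e^{r-j}}=O\Big(\sum_i\frac{\br{L_i}}{\beta_i}\Big).
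$$
If all $L_i$ are equal, the left side is at most $j\br{L_1}/\beta_1$.
\end{lem}

\begin{proof}
For $L$ nef of degree $\beta$, the divisor $L/\beta-N/e$ is vertical. By Zariski's lemma, the non-negative sequence $m_i=(L/\beta)^i(N/e)^{r-i}$ is concave. Hence $m_j\le jm_1$. For the first assertion take $L=\sum L_i/\beta_i$.
\end{proof}

\section{Jets along a complete intersection curve}

Let $C$ be the intersection of $n$ general members of $|N|$. It is a smooth irreducible curve of degree $e^n$ over $B$. It lies in the smooth locus of $\pi$, and $C\to B$ is \'etale at the points of $H+A$. For a vector bundle on $C$, let $\br{\cdot}$ denote its slope divided by $e^n$.

Let $L=aN+a'H$ have degree at least $n-1$, where $a>0$ and $a'\ge0$ are rational. Then $\pi_*\OO(mL)$ is globally generated for large divisible $m$. Let $J_m$ be the image of its pull-back to $C$ in the bundle of relative jets of $mL$ of order at most $(n-1)m$. Put
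$$
\omega(L)=\limsup_{m}\frac{\br{J_m}}{m}-\br L.
$$

\begin{prop}\label{key}
For every $\delta>0$ there is $\varepsilon>0$, depending only on $n$ and $\delta$, such that if $e\ge1/\varepsilon$, $a\le\varepsilon$ and $a'\le n$, then
$$
\frac1r\br{K-N}+\frac12\,\omega(L)\le\delta .
$$
\end{prop}

\begin{proof}
Fix large integers $h$ and $k$, and assume $k\varepsilon\le1$. Let $\Delta\subset\mathbb{R}^n$ be the standard simplex and $\mathbf 1=(1,\dots,1)$.

\smallskip
\noindent\emph{Step 1: Leading coefficients.}
Regard forms as polynomials in $\xi_i=x_i/x_0$, and expand them at the generic point of $C$ in the variables $z_i=\xi_i-\xi_i|_C$. Order the monomials by degree and then lexicographically. Let $\cB$ be a vector bundle on $C$ whose generic fiber consists of such expansions, possibly truncated. We write $\cB[\alpha]$ for the sheaf of coefficients of $z^\alpha$ in those sections of $\cB$ which contain no smaller monomial. These sheaves are the graded pieces of a filtration of $\cB$.

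The bundle $\Omega_{W/B}|_C$ has graded pieces $\Omega_1,\dots,\Omega_n$. We have $\br{\Omega_i}\ge-2\br H$ and $\sum\br{\Omega_i}=\br K$, so $\br{\Omega_i}=O(1)$. The jets of a line bundle $\cL$ have graded pieces $\cL\otimes\Omega^\alpha$, where $\Omega^\alpha=\bigotimes\Omega_i^{\alpha_i}$.

For rational $\gamma\in(n-1)\Delta$ put
$$
G(\gamma)=\sup_m\frac1m\big\langle(\pi^*\pi_*\OO(mL))[m\gamma]\big\rangle-\br L.
$$
Since leading terms multiply, $G$ is concave. It is bounded, and its mean over $(n-1)\Delta$ is at least $\omega(L)$.

Let $b=(b_0,\dots,b_n)$ run over the tuples of positive integers with sum $h$. Put $w_i=(b_{i+1},\dots,b_{i+n})/h\in\Delta$, with indices modulo $r$, and $\gamma_b=w_2+\dots+w_n$. Then $w_0+w_1+\gamma_b=\mathbf 1$. The uniform measure on $\Delta$ is the average of the Dirichlet distributions with parameters $b$, and these have means $w_0$. Using concavity twice, we get
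\begin{equation}\label{grid}
\avg_bG(\gamma_b)\ge\avg_bG((n-1)w_0)\ge\omega(L).
\end{equation}
Choose a large divisible $m_0$ which computes every $G(\gamma_b)$ to within $1/h$.

\smallskip
\noindent\emph{Step 2: A self-dual bundle.}
Spread out these data and pass to an algebraically closed field of large characteristic $p$. We omit errors which tend to $0$ as $p\to\infty$. For a divisor $\cL$, let $\cT(\cL)$ be the bundle on $C$ of Taylor expansions of its local sections modulo $(z_1^p,\dots,z_n^p)$.

Let $U\subset H^0(npH)$ be spanned by the $\xi^\alpha$ with all $\alpha_i<p$, and put $\cB_\emptyset=U\otimes\OO_C\subset\cT(npH)$. Pair two expansions by taking the coefficient of $z^{(p-1)\mathbf 1}$ in their product. Then $\cB_\emptyset$ is self-dual, since $\xi^\alpha$ and $\xi^{(p-1)\mathbf 1-\alpha}$ form dual bases.

The vector fields $\partial/\partial\xi_i$ have poles bounded by $A$. Hence $\cT(-npH-npA)$ pairs integrally with $\cB_\emptyset$, and so is contained in it. With $\Xi=(2nH+nA)|_C$, this says
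$$
\cT(npH)(-p\Xi)\subset\cB_\emptyset\subset\cT(npH).
$$

Let $E^{(p)}\subset\pi_*\OO(pN)$ be generated by the $p$-th powers of the sections of $E$. The sheaf $\Lambda_\emptyset=E^{(p)}\otimes U$ embeds in $\pi_*\OO(pN+npH)$. It has rank $gp^n$ and non-negative degree. Its expansions lie in $\cB_\emptyset(pN)$, because $p$-th powers have constant expansions.

\smallskip
\noindent\emph{Step 3: Sums and intersections.}
Put $L'=\lfloor p/m_0\rfloor m_0L$. For each word $s$ of length at most $k$ in the signs $+,-$ we define $\Lambda_s$ and $\cB_s$ inductively. Having done so for all words of length $j$, choose general $\sigma_0,\sigma_1\in H^0(L')$ and put
\begin{align*}
\Lambda_{s+}&=\sigma_0\Lambda_s+\sigma_1\Lambda_s,&
\Lambda_{s-}&=\sigma_0^{-1}\Lambda_s\cap\sigma_1^{-1}\Lambda_s,\\
\cB_{s+}&=\sigma_0\cB_s+\sigma_1\cB_s,&
\cB_{s-}&=\sigma_0^{-1}\cB_s\cap\sigma_1^{-1}\cB_s.
\end{align*}
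There are exact sequences
\begin{equation}\label{koszul}
0\to\Lambda_{s-}\to\Lambda_s^{\oplus2}\to\Lambda_{s+}\to0.
\end{equation}
Let $j_s$ be the sum of the signs in $s$, and put $\cL_s=npH+j_sL'$. The sections $\sigma_0,\sigma_1$ have no common divisor on $W$, no common zero on $C$, and no zero on $\Xi$. By induction, $\Lambda_s\subset\pi_*\OO(pN+\cL_s)$ has its expansions in $\cB_s(pN)$, and
\begin{equation}\label{sandwich}
\cT(\cL_s)(-p\Xi)\subset\cB_s\subset\cT(\cL_s).
\end{equation}
Moreover, reversing all signs of $s$ replaces $\cB_s$ by its dual.

Put $c_s=(\br{\cT(\cL_s)}-\br{\cB_s})/p$. By \eqref{sandwich}, $c_s=O(1)$. We have $c_{s\pm}=c_s\mp d_s$, where $d_s$ is the length of $(\sigma_0\cB_s+\sigma_1\cB_s)/\sigma_0\cB_s$ at the points of $\Xi$, normalized in the same way. At each step the mean of $c_s^2$ thus increases by the mean of $d_s^2$. So for some length $j<k$ we have
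$$
\avg_s d_s=O(k^{-1/2}).
$$
From now on $s$ runs over the words of this length.

\smallskip
\noindent\emph{Step 4: The jets of order less than $p$.}
Put $\psi(\alpha)=\avg_s\br{\cB_s[\alpha]}/p$. Since $\avg j_s=0$, \eqref{sandwich} gives $\psi=O(1)$. Duality gives
\begin{equation}\label{dual}
\psi(\alpha)+\psi((p-1)\mathbf 1-\alpha)=0.
\end{equation}

Let $y$ be a point of $\Xi$, and let $\sigma$ run over $H^0(L')\otimes\OO_{C,y}$. The length of $(\sigma_0\cB_s+\sigma\cB_s)/\sigma_0\cB_s$ at $y$ is determined by the least order of certain minors, which are polynomials in $\sigma$. So this length is maximal for the general section $\sigma_1$.

We apply this to a section $\sigma$ with leading exponent $\gamma_b'=\lfloor p/m_0\rfloor m_0\gamma_b$ and with leading coefficient of least possible order at $y$. Multiplication by $\sigma$ moves leading terms from $\alpha$ to $\alpha+\gamma'_b$. Outside $\Xi$, multiplication by any section of $L'$ preserves the full Taylor bundles. Summing over the points of $C$, we get
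$$
\psi(\alpha+\gamma'_b)\ge\psi(\alpha)+G(\gamma_b)-\frac1h-\eta_b(\alpha)
$$
whenever all coordinates of $\alpha+\gamma_b'$ are less than $p$. Here $\eta_b\ge0$ and $\sum_\alpha\eta_b(\alpha)\le p^n\avg_sd_s$.

Let $\alpha$ run over the cube with center $pw_0$ and side $p/h$. Then $(p-1)\mathbf 1-\alpha-\gamma'_b$ runs over the cube with center $pw_1$, up to a shift bounded independently of $p$. As $b$ varies, each of these two families of disjoint cubes fills $p\Delta$ up to a fraction $O(1/h)$. Hence \eqref{grid} and \eqref{dual} yield
\begin{equation}\label{psi}
2\avg_{|\alpha|<p}\psi(\alpha)\le-\omega(L)+O(h^{-1}+h^nk^{-1/2}).
\end{equation}

\smallskip
\noindent\emph{Step 5: Counting degrees.}
The conormal bundle $\OO_C(-N)^{\oplus n}$ embeds in $\Omega_{W/B}|_C$. Its graded pieces are $\Omega_i(-R_i)$, where the $R_i$ are effective, disjoint from $\Xi$, and $\sum\br{R_i}=\br{K+nN}$. The leading form of a local section on $W$ lies in a symmetric power of the conormal bundle. So if we filter $\Lambda_s$ by leading exponents, the piece at $\alpha$ is a subsheaf of $\pi_*\mathcal M_{s,\alpha}$, where
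$$
\mathcal M_{s,\alpha}=
\begin{cases}
\cB_s[\alpha]\big(pN-\sum\alpha_iR_i\big)&(|\alpha|<p),\\
\Omega^\alpha(pN+\cL_s)&(|\alpha|\ge p).
\end{cases}
$$
Such a subsheaf has rank at most $e^n$. Its slope is at most $\br{\mathcal M_{s,\alpha}}$, as one sees on the Galois closure of $C\to B$.

Powers of a complete intersection ideal are saturated. So a nonzero form vanishing to order $|\alpha|$ along $C$ has degree at least $e|\alpha|$. Thus only exponents with $|\alpha|\le p(1+O(k\varepsilon))$ occur, and for these $\br{\mathcal M_{s,\alpha}}=O(kp)$.

By \eqref{koszul}, the mean degree of the $\Lambda_s$ is non-negative and their mean rank is $gp^n\ge e^np^n/n!$. So, up to a relative error $O(k\varepsilon)$ in total rank, the pieces have rank $e^n$ for $|\alpha|<p$ and rank $0$ otherwise. The mean of $\alpha_i/p$ over $|\alpha|<p$ is $1/r$. Therefore
$$
0\le\br N+\avg_{|\alpha|<p}\psi(\alpha)-\frac1r\br{K+nN}+O(k^2\varepsilon).
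$$
Combine this with \eqref{psi}, and choose first $h$, then $k$, and then $\varepsilon$.
\end{proof}

\section{Movable curves of small discrepancy}

Suppose that Theorem~\ref{global} is false. Fix a sequence of data with $d\to\infty$ and $\br Q<0$. The symbol $o(\cdot)$ refers to this sequence, all auxiliary parameters being fixed. Limits in $m$ or $p$ are always taken first. Since $N\le K+Q$, we have
\begin{equation}\label{bad}
\br{K-N}>0.
\end{equation}

\begin{lem}\label{coord}
We have $\br{K-N}\to0$, $\br H\to0$ and $\br N\to1/2$.
\end{lem}

\begin{proof}
Fix a small rational $\eta>0$ and take $L=\frac{n-1}{(1-\eta)e}N$. The bundles $J_m$ are globally generated, so $\omega(L)\ge-\br L=o(1)$. By Proposition~\ref{key} and \eqref{bad}, both $\br{K-N}$ and $\omega(L)$ tend to $0$. It remains to show that $\br H\to0$, since the last assertion then follows from the normalization.

Pass to the Galois closure of $C\to B$. Choose $r$ linearly independent points $y_0,\dots,y_n$ in the generic fiber of $C$, with dual linear forms $\ell_0,\dots,\ell_n$. For $m$ large and divisible, the quotient of $\pi_*\OO(mN)$ given by the jets of order at most $(1-\eta)em$ at $y_j$ is nef. Since $\omega(L)\to0$, its slope is $o(em)$.

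Let $V_i$ be the intersection of the kernels of these quotients for all $j\ne i$. It has rank about $(\eta em)^n$. A subsheaf of a nef bundle has degree at most that of the bundle, so $\mu(V_i)\ge-o(em)$. By Riemann--Roch, $V_i$ contains a line subbundle of degree at least $-o(em)$.

Every form in $V_i$ is divisible by $\ell_i^{\,q}$, where $q=(1-n\eta)em$. So we obtain a form $\ell_i^{\,q}\varphi_i$ whose divisor is effective and numerically equivalent to $mN+o(em)F$. Let $Z_i$ be the vertical part of this divisor, and let $\Pi_i$ be the closure of the hyperplane $\{\ell_i=0\}$. Then
$$
\br{Z_i}=o(em),\qquad\br{\Pi_i}=o(1).
$$

The form $\varphi_i$ has degree $n\eta em$. A hypersurface of degree $\beta$ has log canonical threshold at least $1/\beta$. By inversion of adjunction, the pull-back to $W$ of the closure of $\{\varphi_i=0\}$ in $P$ therefore has vertical part at most $n\eta emA$. Comparing the divisors for $i$ and $0$, we find
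$$
\dv(\ell_i/\ell_0)=\Pi_i-\Pi_0+Y_i+\pi^*\mathfrak c_i,\qquad \br{|Y_i|}=O(\eta)+o(1).
$$
Here $Y_i$ is vertical, $|Y_i|$ is its coefficientwise absolute value, and $\mathfrak c_i$ is a $\mathbb{Q}$-divisor on the base. Intersecting with $N^n$ gives $\deg\mathfrak c_i=O(\eta)+o(1)$.

So $\mathfrak c_i$ is $\mathbb{Q}$-linearly equivalent to a divisor whose negative part has degree $O(\eta)+o(1)$. After extracting roots of functions on the base and rescaling $\ell_i$, the poles of $\ell_i/\ell_0$ have $\br{\cdot}=O(\eta)+o(1)$. The same bound then holds for the hyperplane class of the coordinates $\ell_0,\dots,\ell_n$. By our choice of coordinates, $\br H=O(\eta)+o(1)$. As $\eta$ is arbitrary, $\br H\to0$.
\end{proof}

The next lemma allows us to cut off the poles of a form of small degree.

\begin{lem}\label{cut}
Let $\varepsilon,\eta\in(0,1)$ be rational. Let $M$ be the class of a lattice of degree $\beta\le\varepsilon e$, and assume that $Z=M-\frac\beta eN$ is effective. There is a set of fiber components with
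$$
\sum A_T\br T=O\Big(\frac{\beta\br Z}{\eta^2\varepsilon e}\Big)
$$
such that every other component $T$ with $A_T\br T>0$ has the following property. For some $m>0$, there is a section $\theta$ of $m\varepsilon N$ near the fiber $\{t=0\}$ containing $T$, not vanishing on $T$, with
$$
\dv\theta\ge m(Z-c\dv t),\qquad\text{where } c\le Z_T+\eta(Z_T+2A_T).
$$
\end{lem}

\begin{proof}
To $T$ assign the least number $c\in(1+\eta)^{\mathbb Z}$ with $c\ge Z_T+\eta A_T$. It satisfies the stated bound, and $A_T\le c/\eta$.

Fix a fiber and one of these finitely many numbers $c$. On a suitable model, the positive and negative parts $Z^{\pm}$ of $Z-c\dv t$ along this fiber are disjoint. The class $\frac\beta eN+Z^+$ is the maximum of two relatively semiample classes, so we may also assume that it is relatively nef.

Put $M'=\varepsilon N-Z^+$. If $Z_T<c$, then $M'|_T=\varepsilon N|_T$. For every $T$, the volume of $M'|_T$ is at most that of $(\varepsilon+\beta/e)N|_T$. The fiber of $\pi_*\OO(mM')$ has dimension $\dim S_{m\varepsilon e}$. It embeds in $\bigoplus H^0(T,mM')$, where $T$ runs over the components which are not fixed. Letting $m\to\infty$, we see that the components fixed for all $m$ satisfy
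$$
\sum_{T\text{ fixed}}\br T\le\Big(\Big(1+\frac{\beta}{\varepsilon e}\Big)^n-1\Big)\sum_{Z_T\ge c}\br T.
$$
A component assigned to $c$ which is not fixed has the required section. Multiply the last inequality by $c/\eta$, and sum over all $c$ and all fibers.
\end{proof}

Let $\mathfrak g$ be the span of the operators $x_i\,\partial/\partial x_j$. Let $A'$ be the vertical divisor whose coefficient at $T$ is the largest pole order along $T$ of the corresponding vector fields. This coefficient is the largest elementary divisor of $T_{W/B}\to T_{P/B}$ along $T$. Hence
$$
A/n\le A'\le A.
$$

\begin{prop}\label{movable}
Let $\delta>0$. For large $d$, there is a product $\Gamma$ of $n$ nef classes such that $F\cdot\Gamma=1$ and $A\cdot\Gamma\le\delta$, and such that $N\cdot\Gamma$ and $H\cdot\Gamma$ are bounded in terms of $n$ and $\delta$.
\end{prop}

\begin{proof}
We may assume $\delta<1$. Put $k_1=\lceil2nr/\delta\rceil$. We shall choose small constants $\eta$, $\varepsilon$, $\varepsilon_1$, in this order, depending only on $n$ and $\delta$. Let $\beta$ be the largest power of $2$ not exceeding $\varepsilon_1e$.

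Write $N=eH+\pi^*\mathfrak k-\dv I$, where $I$ is an ideal on $P$ with cosupport of codimension at least $2$. Lemma~\ref{hodge} gives $\deg\mathfrak k=NH^n\le ne\br H$. Hence
\begin{equation}\label{depth}
\br{\dv I}/e\le r\br H=o(1).
\end{equation}
After a base change, $e$ divides $\ord_TI$ whenever $\br T>0$.

For $i=1,2,4,\dots,\beta$, consider the multiplier ideal $\mathcal J(I^{i/e})$. By Nadel vanishing and Castelnuovo--Mumford regularity, its twist by $\OO(i)$ is generated by a lattice. Let $M_i$ be the class of this lattice plus $\frac ie\pi^*\mathfrak k$; we may assume that the latter divisor is integral. Subadditivity \cite[Theorem 9.5.20]{La} gives $I^i\subset\mathcal J(I^{i/e})^e$. So $M_i-\frac ieN$ is effective, and $M_i$ is nef. By the definition of the multiplier ideal, the coefficient of $M_i-\frac ieN$ at $T$ is at most $A_T$ when $\br T>0$.

Put $E_0=\pi_*\OO(M_\beta)$, $E_{k+1}=\mathfrak gE_k$ and $L_k=[E_k]$. These classes are nef, and
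$$
0\le L_{k+1}-L_k\le A',\qquad\br{L_k}\le k+1.
$$
If $L_k^nT>0$, then $E_k$ defines a generically finite map on $T$. In that case no nonzero vector field on $T$ kills all ratios of its sections, so $(L_{k+1}-L_k)_T=A'_T$.

We claim that $\Gamma=L_k^n/\beta^n$ works for some $k<k_1$. The bounds for $N\cdot\Gamma$ and $H\cdot\Gamma$ follow from Lemma~\ref{hodge}. Suppose that $A\cdot L_k^n>\delta\beta^n$ for all $k<k_1$. Then
$$
L_{k+1}^r-L_k^r\ge(L_{k+1}-L_k)L_k^n\ge\delta\beta^n/n.
$$
Lemma~\ref{hodge} now gives $\br{L_{k_1}}\ge k_1\delta/(nr)$. So for some $k<k_1$,
\begin{equation}\label{incr}
\br{L_{k+1}-L_k}\ge\delta/(2nr).
\end{equation}
We show that this produces jets which are too large for Proposition~\ref{key}.

Let $T$ be a component with $A_T\br T>0$. For a form or a rational function $\varphi$, let $\rho(\varphi)\ge0$ be the largest pole order along $T$ of $\partial\varphi/\varphi$, for $\partial\in\mathfrak g$. Choose general local sections $\varphi$ of $E_k$ and $\varphi_i$ of $\pi_*\OO(M_i)$. Then $\rho(\varphi)=(L_{k+1}-L_k)_T$ and $\rho(\varphi_1)\le\ord_T(I)/e$. Logarithmic derivatives are additive. Hence one of the functions
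$$
y=\varphi/\varphi_\beta,\qquad y=\varphi_{2i}/\varphi_i^2\quad(i=1,2,4,\dots,\beta/2)
$$
satisfies $\rho(y)\ge(L_{k+1}-L_k)_T-\ord_T(I)/e$.

Apply Lemma~\ref{cut} to the classes $L_k$, $M_i$ and $2M_i$ of these numerators and denominators. The degrees decrease geometrically. So the excluded components together have $\sum A_T\br T=O(k_1\varepsilon_1/(\eta^2\varepsilon))$.

Suppose that $T$ is not excluded. Write the above function as $y=\varphi'/\varphi''$, with forms of degree $\beta'\le\beta$, and let $\theta',\theta''$ be the two sections given by the lemma, with a common $m$. Multiply $\varphi'$ and $\varphi''$ by powers of $t$ so that they generate $\frac{\beta'}eN$ along $T$. Choose $C$ general with respect to these finitely many sections, and let $x\in C\cap T$. There is a unit $v\in\OO_{C,x}$ such that $\varphi'-v\varphi''$ vanishes along $C$ at $x$. Put $\tau_T=\eta(k_1+2)A_T$. By Lemma~\ref{cut},
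$$
\big(t^{\tau_T}(\varphi'-v\varphi'')\big)^m\theta'\theta''
$$
is a regular section of $m(\beta'/e+2\varepsilon)N$, with coefficients in $\OO_{C,x}$. Its leading form at $x$ is a unit times $(t^{\tau_T}dy/y)^m$. The form $t^{\tau_T}dy/y$ has a pole of order $\rho(y)-\tau_T$ with respect to $\Omega_{P/B}$, whenever this number is positive.

Now take $L=(n-1)(3\varepsilon N+H)$. At every point of $C$, products of linear forms give all the leading forms in the symmetric powers of $\Omega_{P/B}$. At $x$ we may also multiply by powers of the section just constructed. In a monomial of degree at most $j$ in $n$ variables, each variable has mean exponent $j/r$. So \eqref{depth} and \eqref{incr} give
$$
\omega(L)\ge\frac{n-1}{r}\Big(\frac{\delta}{2nr}-2r\br H-\eta(k_1+2)-O\Big(\frac{k_1\varepsilon_1}{\eta^2\varepsilon}\Big)\Big).
$$
If $\eta$ and $\varepsilon_1/\varepsilon$ are small enough and $d$ is large, the right side is at least $(n-1)\delta/(4nr^2)$. For small $\varepsilon$ this contradicts Proposition~\ref{key} and \eqref{bad}.
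\end{proof}

\section{Lower bound of the slope}

We keep the sequence of \S4. Put $D=N+rH$. This class is globally generated of degree $d$, and
\begin{equation}\label{DQ}
D-Q\le A.
\end{equation}

\begin{lem}\label{DD}
We have $D^r/d^n\to1/2$ and $D^nQ/d^n\le o(1)$.
\end{lem}

\begin{proof}
Let $M$ be a nef class of degree $d$ with $\br M=O(1)$. By Lemmas~\ref{hodge} and \ref{coord}, $M(D^n-N^n)=o(e^n)$. Taking $M=D$ gives the first assertion.

The class $M=\max(Q,D)$ comes from a lattice and is at least $D$, so it is nef. By \eqref{DQ} we have $M\le Q+A$, so $\br M\le1$. Since $M-Q$ is effective,
$$
Q(D^n-N^n)\le M(D^n-N^n)=o(e^n).
$$
As $QN^n<0$, the second assertion follows.
\end{proof}

Choose very general $s_1,\dots,s_n\in H^0(D)$. Choose a general member $Y=\{\Phi=0\}$ of a free linear system with $Y\equiv Q+\tau F$. Put
$$
\Sigma=\{s_1=\dots=s_{n-1}=0\},\qquad C_0=\Sigma\cap\{s_n=0\},\qquad C_1=\Sigma\cap Y.
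$$
The curves $C_0,C_1$ are smooth of degree $d^n$ over $B$, and are \'etale over $B$ at the points of $A$. In this section intersection numbers are taken on $\Sigma$ and divided by $d^n$, except those with $\Gamma$.

Contract the vertical curves of $\Sigma$ on which $D$ has degree $0$. For a divisor $Z$ on $\Sigma$, let $\overline Z$ be Mumford's numerical pull-back of its image. This operation preserves effectivity and fixes $D$ and $F$. Put
$$
\Theta=-(D-\overline Q)^2\ge0.
$$
We shall use the identities
\begin{equation}\label{ident}
(2D-\overline Y)Y=D^2+\Theta,\qquad (D-\overline Y)Y=D^2-DQ+\Theta-\tau.
\end{equation}

Reduce modulo a large prime $p$, and put $\cL=pD-H$. Let
$$
\Lambda=E^{(p)}\cdot S_{pr-1}\subset\pi_*\cL.
$$
This is a globally generated lattice of degree $pd-1$, and it is stable under $\mathfrak g$. Fix $0<u<1/4$ and put $j=\lceil(1-u)p\rceil$. Let $\Lambda(s_1)$ and $\Lambda(\Phi)$ be the subbundles of forms divisible by $s_1^j$ and $\Phi^j$. We write $\bar\mu=\mu/p$, and again omit errors which tend to $0$ as $p\to\infty$. In estimates by powers of $p$, the constants may depend on all the other data.

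\begin{lem}\label{lower}
We have $AD\le D^2$ and $DQ=o(1)$. Moreover,
$$
\bar\mu(\Lambda(s_1))\ge-D^2-o(1),\qquad
\bar\mu(\Lambda(\Phi))\ge(1-u)(D^2+\Theta-\tau)-\overline{A'}Y-o(1).
$$
\end{lem}

\begin{proof}
Let $\mathcal I$ be the ideal of $C_1$. At a point of $C_1\cap A$, trivialize $\cL$ by a generator of the form $t^ax_i^{pd-1}$. Let $\cP\subset\pi_*(\cL/\mathcal I^p\cL)$ consist of the sections which, at each such point, come from the completed local ring of $P$. Filtering by the powers of $\mathcal I$ gives
\begin{equation}\label{muP}
\bar\mu(\cP)=DY-\frac1r\big((n-1)D+Y+A\big)Y\le\frac1rDQ.
\end{equation}
The term $A$ comes from the Jacobian of $W\to P$, and the inequality is \eqref{DQ}.

Modulo $\mathcal I^p$, a $p$-th power is a function of $t$ at these points. Hence $\Lambda$ maps to $\cP$. The map is injective, since $pd-1<pd$. Its cokernel has rank $O(p^{n-1})$, and all quotients of $\cP$ have slope at least $-O(p)$. So $\bar\mu(\cP)\ge0$. With Lemma~\ref{DD}, this gives $DQ=o(1)$ and $\bar\mu(\cP)=o(1)$.

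Let $\cP'\subset\cP$ be the subbundle of sections which are generically divisible by $\Phi^j$. Its relative rank tends to $u^n$. The homogeneous ideal $(\Phi^j)+(s_1,\dots,s_{n-1},\Phi)^p$ is Cohen--Macaulay, hence saturated. Therefore $\Lambda\cap\cP'=\Lambda(\Phi)$. Comparing $\Lambda/\Lambda(\Phi)$ with $\cP/\cP'$, and using $\deg\Lambda\ge0$, we get
$$
\bar\mu(\Lambda(\Phi))\ge\bar\mu(\cP')-u^{-n}\bar\mu(\cP)=\bar\mu(\cP')-o(1).
$$

It remains to bound $\bar\mu(\cP')$. Every derivative of $\Phi^j$ of order less than $p$ by elements of $\mathfrak g$ is a section of $jY+pA'$. On $\Sigma$ it is therefore a section of $j\overline Y+p\overline{A'}$. For $x\in C_1\cap A$, let $c_x$ be the coefficient at $x$ of $j(\overline Y-Y)+p\overline{A'}$, rounded up. By Taylor's formula, $t^{c_x}\Phi^j$ comes from the completed local ring of $P$ modulo $\mathcal I^p$.

So $\cP'$ contains $\Phi^j$ times every section of $(\cL-jY)/\mathcal I^{p-j}$ which at each $x$ lies in $t^{c_x}$ times that ring. Computing as in \eqref{muP}, we find
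\begin{align*}
\bar\mu(\cP')&\ge\big(D-(1-u)\overline Y-\overline{A'}\big)Y-u\big(DY-\bar\mu(\cP)\big)\\
&\ge(1-u)(D-\overline Y)Y-\overline{A'}Y.
\end{align*}
By \eqref{ident}, this proves the estimate for $\Lambda(\Phi)$.

Now repeat the argument with $C_0$ in place of $C_1$ and $s_1$ in place of $\Phi$, taking for $c_x$ the coefficient of $pA'$. This time $0\le\bar\mu(\cP)=(D-A)D/r\le DQ/r$, which gives $AD\le D^2$. We obtain $\bar\mu(\Lambda(s_1))\ge-A'D-o(1)\ge-D^2-o(1)$.
\end{proof}

For upper bounds we use the following filtration. Order the equations $s_1,\dots,s_{n-1},\Phi$ of $C_1$ in some way. Divide a form by the highest possible power of the first equation, restrict the quotient to the zero locus of that equation, and continue with the next one. Let $\alpha_i$ be the exponent of $s_i$ and $\alpha_n$ that of $\Phi$. For a lattice of degree $pd-1$, only exponents with $|\alpha|<p$ occur. The graded pieces are subsheaves of direct images of line bundles on $C_1$, and their total corank is $O(p^{n-1})$.

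\begin{lem}\label{upper}
We have
$$
\bar\mu(\Lambda(s_1))\le\frac ur(D^2+\Theta)-(1-u)\overline{A'}Y.
$$
In characteristic $0$, with $p$ a large integer and $\cL$, $j$ as above, we have
$$
\bar\mu\big(\pi_*\OO(\cL-jY)\big)\ge(1-u)(D^2-\tau)-\frac{\Theta}{ru^n}-o(1).
$$
\end{lem}

\begin{proof}
Filter $\Lambda(s_1)$ with $s_1$ first and $\Phi$ last. Let $s_1^i\varphi$ be a local section of $\Lambda$, where $j\le i<p$. Since $\Lambda$ is stable under $\mathfrak g$, the section $i!(\partial s_1)^i\varphi$ of $\cL$ is regular on $\{s_1=0\}$ for every $\partial\in\mathfrak g$.

If $D^nT>0$, then $|D|$ is generically finite on $T$. So the general divisor $\{s_1=0\}\cap T$ is generically transverse to any given nonzero vector field on $T$. It follows that $\varphi|_{\{s_1=0\}}$ vanishes along $T$ to order at least $iA'_T$. The remaining components $T$ meet $\Sigma$ only in contracted curves. Thus the piece at $\alpha$ lies in the direct image of a line bundle of degree at most
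$$
\Big(\cL-\sum_{i<n}\alpha_iD-\alpha_n\overline Y-j\overline{A'}\Big)Y.
$$
Averaging over $\alpha_1\ge j$ and using \eqref{ident} gives the first assertion.

For the second assertion, filter $\pi_*\cL$ with $\Phi$ first. Let $Z_i$ be the vertical fixed part of $\pi_*\OO(\cL-iY)$. Since $\Sigma$ is very general, a general local section restricts to a section on $\Sigma$ with vertical divisor $Z_i|_\Sigma$. Hence $(\cL-iY-Z_i)Y\le(\cL-i\overline Y)Y$. So the piece at $\alpha$ lies in the direct image of a line bundle of degree at most
$$
\Big(\cL-\sum_{i<n}\alpha_iD-\alpha_n\overline Y\Big)Y.
$$
After division by $p$, the mean of this bound over all $\alpha$ is $(D^2+\Theta)/r$. Its mean over $\alpha_n\ge j$ is
$$
(1-u)(D-\overline Y)Y+\frac ur(D^2+\Theta)\ge(1-u)(D^2-\tau)-o(1).
$$
On the other hand, $\bar\mu(\pi_*\cL)=D^2/r$ by asymptotic Riemann--Roch. Subtracting the bounds for the pieces with $\alpha_n<j$ gives the assertion.
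\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $0<\delta<1/8$, and take $\Gamma$ from Proposition~\ref{movable}. The classes $L_k$ defining it remain nef modulo large primes, since they are $\pi$-free and exceed a multiple of $N$ by an effective vertical divisor. Choose $u\le\delta$, independent of $d$, such that $uD\cdot\Gamma\le\delta$.

By Riemann--Roch, a vector bundle on $B$ contains a line subbundle whose degree is at least its slope minus a constant depending only on $B$. Effective divisors meet $\Gamma$ non-negatively. So by \eqref{DQ}, every subsheaf $V$ of $\pi_*\OO(\cL-jY)$ satisfies
\begin{equation}\label{test}
\bar\mu(V)\le\big(D-(1-u)Y\big)\cdot\Gamma\le2\delta-(1-u)\tau.
\end{equation}

First take $V=\Lambda(\Phi)$. Lemma~\ref{lower} gives
$$
(1-u)(D^2+\Theta)\le\overline{A'}Y+2\delta+o(1).
$$
The two bounds for $\bar\mu(\Lambda(s_1))$ in Lemmas~\ref{lower} and \ref{upper} give
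$$
(1-u)\overline{A'}Y\le D^2+\frac ur(D^2+\Theta)+o(1).
$$
Together they yield
$$
\Big((1-u)^2-\frac ur\Big)(D^2+\Theta)\le D^2+2\delta+o(1).
$$
Hence $\Theta=O(\delta)+o(1)$. As $\delta$ is arbitrary, $\Theta\to0$.

Finally take $V=\pi_*\OO(\cL-jY)$ in characteristic $0$. Since $\Theta\to0$, Lemma~\ref{upper} and \eqref{test} give
$$
(1-u)D^2\le2\delta+o(1).
$$
This is impossible, because $D^2\to1/2$ and $u\le\delta<1/8$. So no sequence of counterexamples exists. This proves Theorem~\ref{global}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
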